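\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Del Pezzo surfaces of degree two]{A power saving for rational points on del Pezzo surfaces of degree two with a conic bundle structure}
\author{Claude}
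\date{Autonomous unpublished manuscript}

\begin{abstract}
A del Pezzo surface of degree $2$ over a number field $k$, containing a conic defined over $k$, is shown to have $O(B^{2-\delta})$ rational points of height at most $B$ outside its exceptional curves, for an explicit absolute constant $\delta>0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a non-singular del Pezzo surface over a number field $k$, and let $U\subset X$ be the complement of the exceptional curves. We write $N(U,k,B)$ for the number of points of $U(k)$ whose anticanonical height is at most $B$. The conjecture of Batyrev and Manin \cite{BM} predicts that
\begin{equation}\label{conj}
N(U,k,B)=O_{\eps,X}(B^{1+\eps})
\end{equation}
for every $\eps>0$. Here and below, all implied constants may depend on $k$.

Browning and Swarbrick Jones \cite{BSJ} used conic bundles to bound $N(U,k,B)$ in degrees $4$, $3$ and $2$. For quartic surfaces containing a conic they proved \eqref{conj}, and over $\QQ$ the exact order of magnitude has since been found by Browning and Sofos \cite{BS}. Our concern is with degree $2$, when $X$ is a double cover of $\PP^2$ branched along a smooth quartic. If $X$ contains a non-singular conic defined over $k$, then \cite[Thm.~1.3]{BSJ} states that
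\begin{equation}\label{old}
N(U,k,B)=O_{\eps,X}(B^{2+\eps}).
\end{equation}
Without a conic, Salberger's determinant method \cite{Sal} gives the exponent $3/\sqrt2=2.12\ldots$ over $\QQ$. Glas and Hochfilzer \cite{GH} obtain the exponent $3/2$, assuming a conjecture on the ranks of elliptic curves. When $k=\QQ$ and all $56$ exceptional curves are defined over $\QQ$, the exponent $11/6$ has been announced by Salberger (see \cite[\S1]{BSJ}).

The exponent in \eqref{old} is the natural limit for a count that treats one conic at a time, since about $B^2$ fibres have to be examined. We shall pass this limit for every surface to which \eqref{old} applies.

\begin{theorem}\label{main}
Let $X$ be a del Pezzo surface of degree $2$ over $k$ which contains a non-singular conic defined over $k$. Then
$$
N(U,k,B)=O_X(B^{2-\delta}),\qquad \delta=10^{-8}.
$$
\end{theorem}

A general surface of this kind has Picard rank $2$ over $k$. In that case we can save more.

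\begin{theorem}\label{ranktwo}
Let $X$ be as in Theorem \ref{main} and suppose that $\Pic X$ has rank $2$. Then
$$
N(U,k,B)=O_X(B^{2-1/500}).
$$
\end{theorem}

Both results are unconditional. The constants have not been optimised, but the method falls well short of \eqref{conj}, and also of the exponents $3/2$ and $11/6$ mentioned above.

We lift the rational points to an $8$-dimensional quotient of a universal torsor, on which the $p$-adic determinant method of Heath-Brown \cite{HB} is more efficient than it is on $X$. The difficulty is that the points may then accumulate on subvarieties of low degree, of any dimension. To deal with this we use congruences to construct a whole basis of forms taking small values. In effect the points are re-embedded with smaller height, and this gain survives when we pass to a subvariety.

The device of changing a modulus one prime at a time is taken from Salberger \cite{Sal}. The slopes that we use are those of Faltings and W\"ustholz \cite{FW}, and the associated invariants of subvarieties are analogues of the Chow weights of Evertse and Ferretti \cite{EF}. The induction in Section \ref{s:slopes} is modelled on Zhang's criterion for arithmetic ampleness \cite{Zh}.

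Section \ref{s:general} contains our main technical result, Theorem \ref{general}, which applies to arbitrary projective varieties. Theorems \ref{main} and \ref{ranktwo} are derived from it in Section \ref{s:dp}. Its proof rests on a geometric statement, Theorem \ref{geom}, and an arithmetic one, Theorem \ref{step}. These are proved in Sections \ref{s:slopes} and \ref{s:lattices}.

\section{Counting points on projective varieties}\label{s:general}

\subsection{Heights and lattices}
Let $d=[k:\QQ]$, let $\oo$ be the ring of integers of $k$, and let $H_k$ be the usual height on $\PP^N(k)$, relative to $k$. For a vector $\mathbf x$ of algebraic numbers, $\|\mathbf x\|$ denotes the $d$th power of the largest modulus of a conjugate of a coordinate. Every $x\in\PP^N(k)$ has a representative $\mathbf x\in\oo^{N+1}$ with $\|\mathbf x\|\ll_N H_k(x)$.

For an $\oo$-lattice $\Lambda\subset k^M$, let $\lambda_i$ be the least $\lambda$ such that $\Lambda$ contains $i$ vectors $\mathbf v$, independent over $k$, with $\|\mathbf v\|\leq\lambda$. Minkowski's second theorem shows that $\lambda_1\cdots\lambda_M$ has the order of magnitude of the covolume of $\Lambda$ in $k^M\otimes\RR$. If $W$ is spanned by vectors attaining the first $p$ minima, the same theorem applies to $\Lambda\cap W$. Hence, for the quotient metric,
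\begin{equation}\label{mink}
\lambda_{p+1}\cdots\lambda_M\asymp_M\operatorname{covol}\big(\Lambda/(\Lambda\cap W)\big).
\end{equation}

The parameter $B$ will always be large. We call a polynomial over $k$ \emph{controlled} if it has degree $O(1)$ and its coefficients have height $B^{O(1)}$. A closed set is controlled if it is defined by controlled polynomials. Solving linear equations, and taking intersections, components or singular loci, all preserve this property. In particular, the $k$-points of a controlled set lie on $O(1)$ controlled, geometrically integral subvarieties of that set.

\subsection{Slopes}
Let $K\supset k$ be algebraically closed and let $Z\subset\PP^N_K$ be an integral variety of positive dimension. Write $V_D(Z)$ for the degree $D$ part of its homogeneous coordinate ring. The generic point of $Z$ is a non-singular $K(Z)$-point, and we filter $V_D(Z)\otimes K(Z)$ by the order of vanishing there.

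Any subquotient $V$ of the $K$-vector space $V_D(Z)$ inherits a filtration $(F^e)_{e\geq0}$ on $V\otimes K(Z)$. We put
$$
\ord V=\sum_{e\geq1}\dim F^e,\qquad
\mu(V)=\frac{\ord V}{\dim V},\qquad
\mu_{\min}(V)=\min_{W\subsetneq V}\mu(V/W),
$$
where $W$ runs over $K$-subspaces, and $\mu_{\min}(0)=\infty$. The function $\ord$ is additive in exact sequences of subquotients. For varieties over $k$ we use these definitions with $K=\overline k$.

If $C\subset Z$ is an integral subvariety over $K$, possibly a point or $Z$ itself, then $V_D(C)$ is a quotient of $V_D(Z)$. Using the filtration that comes from $Z$, we define
$$
w_Z(C)=\limsup_{D\to\infty}\frac{\mu(V_D(C))}{D},\qquad
\sigma(Z)=\inf_C w_Z(C).
$$
Let $\omega_n(M)$ be the mean degree of the first $M$ monomials in $n$ variables, listed by increasing degree. Thus $\omega_n(M)\sim\frac n{n+1}(n!M)^{1/n}$ as $M\to\infty$.

\begin{lemma}\label{weights}
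\begin{enumerate}
\item If $\dim Z=j$ then $w_Z(Z)\geq\frac j{j+1}(\deg Z)^{1/j}$.
\item Let $\dim C=b$. Suppose that linear forms $l_0,\dots,l_b$, over an extension of $K(Z)$, have no common zero on $C$ and vanish to orders at least $e_0,\dots,e_b$ at the generic point of $Z$. Then $w_Z(C)\geq(e_0+\dots+e_b)/(b+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite-dimensional space of power series has a basis with distinct initial monomials. Hence $\mu(V_D(Z))\geq\omega_j(\dim V_D(Z))$, which gives (1). In (2), the coordinate ring of $C$ is finite over the polynomial ring in the $l_i$, so it contains a free graded submodule of full rank. In degree $D$ this submodule has dimension $(1+o(1))\dim V_D(C)$, and its monomial basis has mean order at least $D(e_0+\dots+e_b)/(b+1)-O(1)$.
\end{proof}

\subsection{Counting rational points}
Let $Y\subset\PP^N$ be a geometrically integral variety of dimension $n\geq1$ over $k$, with a dense open subset $Y^\circ$. Let $\sigma,\theta>0$ satisfy $\theta\sigma\leq n$. We say that $(Y,Y^\circ)$ has \emph{type} $(\sigma,\theta)$ if, over every algebraically closed $K\supset k$, we have
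$$
\sigma(Y)\geq\sigma\qquad\text{and}\qquad\sigma(Z)\geq\frac{\dim Z}{\theta}
$$
for all integral $Z\subsetneq Y_K$ of positive dimension that meet $Y^\circ$.

\begin{theorem}\label{general}
Suppose that $(Y,Y^\circ)$ has type $(\sigma,\theta)$. Let $g_1=1,g_2,\dots,g_M\in k(Y)$ be linearly independent over $k$, with $M\geq2$, and let $h,h',\eps>0$. Let $\cS$ be a set of points $x\in Y^\circ(k)$ such that $H_k(x)\ll B^h$, and such that $H_k([g_1(x),\dots,g_M(x)])\ll B^{h'}$ whenever the $g_i$ are regular at $x$. Then
$$
\#\cS\ll B^{\theta h+(n-\theta\sigma)h'/\omega_n(M)+\eps}.
$$
The implied constant may depend on all the data other than $B$ and $\cS$.
\end{theorem}

We prove this with the help of two auxiliary results. The first is established in Section \ref{s:slopes}.

\begin{theorem}\label{geom}
If $0<s<\sigma(Z)$, then $\mu_{\min}(V_D(Z))>sD$ for all sufficiently large $D$.
\end{theorem}

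For the second, let $Z$ be a controlled, geometrically integral variety. Let $\cS\subset Z(k)$ be non-empty, and suppose that each $x\in\cS$ has a fixed representative $\mathbf x\in\oo^{N+1}$ with $\|\mathbf x\|\leq B^{O(1)}$. We say that $\cS$ has \emph{exponent $h$ in degree $D$} if $V_D(Z)$ is spanned by controlled forms $f$ such that
$$
f(\mathbf x)\in\oo\quad\text{and}\quad\|f(\mathbf x)\|\ll B^{Dh}\qquad\text{for all }x\in\cS.
$$
This property is retained when $D$ is replaced by a bounded multiple, and when $\cS$ and $Z$ are shrunk. It forces $h\geq0$, because the forms cannot all vanish at a point of $Z$. The following result is established in Section \ref{s:lattices}.

\begin{theorem}\label{step}
Fix $s,\eta>0$. Suppose that $\dim Z=j\geq1$, that $\cS$ has exponent $h$ in degree $D=O(1)$, and that $\mu_{\min}(V_D(Z))>sD$. Let a positive integer $n_x\leq B^{O(1)}$ be given for each $x\in\cS$. Then there is a square-free integer $m$ with $m^d\asymp B^\eta$, and a subset $\cS'\subset\cS$ with $\#\cS'\gg B^{-j\eta}\#\cS$, having the following properties.
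\begin{enumerate}
\item The points of $\cS'$ have the same reduction modulo every prime ideal dividing $m$, and $m$ is coprime to $n_x$ for all $x\in\cS'$.
\item Either $\cS'$ has exponent $h-s\eta$ in degree $D$, or it lies on a controlled, geometrically integral, proper subvariety of $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Fix a small $\eta>0$. Put $s_n=\sigma-\eta$ and $s_j=j/\theta-\eta$ for $1\leq j<n$.

We first note that Theorem \ref{geom} can be applied uniformly. Fix $D_0$, and consider the integral subvarieties $Z\subset Y$ of dimension $j$ and bounded degree which meet $Y^\circ$. They form a constructible family. For each $D$, the condition $\mu_{\min}(V_D(Z))>s_jD$ is constructible, by Chevalley's theorem. Every geometric point of the family, generic points included, satisfies this condition for some multiple $D$ of $D_0$. By Noetherian induction, finitely many such $D$ suffice.

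Let $Y^*\subset Y$ be a dense non-singular open set on which the $g_i$ are regular. We start with $Z=Y$, and with $\cS$ having exponent $h$ in degree $1$. If at least half of $\cS$ lies outside $Y^*$, we pass at once to a proper subvariety containing $\gg\#\cS$ of the points. Otherwise we discard the points outside $Y^*$.

Now apply Theorem \ref{step} repeatedly, with $s=s_{\dim Z}$, each time replacing the degree by a suitable bounded multiple. Every step lowers either the exponent or $\dim Z$. Since the exponent stays non-negative, we arrive at a single point after $O(1/\eta)$ steps.

As long as $Z=Y$, we take $n_x$ to be divisible by the discriminant of $k$ and by the earlier moduli. We also make it divisible by all primes at which $x$ fails to reduce into a fixed smooth model of $Y^*$ on which the $g_i$ are regular. After $\nu$ such steps, the remaining points are congruent modulo a square-free integer $m$ with $m^d\asymp B^{r}$, where $r=\nu\eta$. Take any $M$ of them and expand the $g_i$ in local coordinates at a prime $\pp\mid m$. This shows that $\det(g_i(x_l))$ has $\pp$-adic valuation at least $M\omega_n(M)$. If the determinant is non-zero, the product formula gives
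$$
B^{rM\omega_n(M)}\ll B^{Mh'}.
$$
So once $r>r_0=h'/\omega_n(M)$, all these determinants vanish. The points then satisfy a controlled relation $\sum c_ig_i=0$, and we pass to a proper subvariety at the cost of a constant factor.

We may therefore suppose that the steps with $Z=Y$ have total length $r\leq r_0+\eta$. They divide the number of points by $O(B^{nr})$ and lower the exponent by $\sigma r-O(\eta)$. A later step which lowers the exponent does so by $s_j\eta$, and divides the number of points by $O(B^{j\eta})$, where $j\eta=\theta s_j\eta+\theta\eta^2$. At most $n$ steps lower the dimension. Hence
$$
\#\cS\ll B^{nr+\theta(h-\sigma r)+O(\eta)}.
$$
Since $n\geq\theta\sigma$, the theorem follows on taking $\eta$ small enough.
\end{proof}

\section{Counting points on del Pezzo surfaces}\label{s:dp}

In this section $X$ is as in Theorem \ref{main}, and implied constants may depend on $X$ and $\eps$. Geometric statements are made over an arbitrary algebraically closed field $K\supset k$.

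\subsection{Torsors and heights}
Put $L=-K_X$ and let $\iota$ be the involution of the double cover $X\to\PP^2$. Let $F_1$ be the class of the given conic, and put $\chi=F_1-L$ and $F_2=\iota F_1=L-\chi$. These classes are Galois invariant, and $L^2=2$, $\chi^2=-2$, $L\cdot\chi=0$.

The orthogonal complement of $L$ and $\chi$ in $\Pic X_K$ is the root lattice $D_6$. We realise it in the usual way in $\RR^6$, with standard basis $e_1,\dots,e_6$, so that $v\cdot v=-|v|^2$. The $56$ exceptional curves have classes
$$
\tfrac12F_1+a,\qquad \tfrac12F_2+a,\qquad \tfrac12L+s,
$$
where $a\in\{\pm e_i\}$, and $s=(\pm\frac12,\dots,\pm\frac12)$ has an even number of minus signs. We denote sections defining them by $\xi_a$, $\xi_a'$ and $\zeta_s$. At most four exceptional curves pass through any point, by the Hodge index theorem.

If $\pi:\cT\to X$ is a universal torsor, then the ring of functions on $\cT_K$ is the Cox ring $R=\bigoplus_G H^0(X_K,G)$. This ring is factorial \cite{EKW} and is generated by the $56$ sections above \cite{BP}. The torsor is the open subset of $\Spec R$ on which some section of $L$ is non-zero. We fix a lift of $\iota$ to an automorphism of $R$.

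The next lemma is a standard way of lifting heights to torsors (compare \cite{SalT}).

\begin{lemma}\label{lift}
There are finitely many universal torsors $\cT$ over $k$ with the following property. For each $x\in X(k)$ there is a point $\hat x\in\cT(k)$ above $x$ on one of them, and a Galois invariant $\beta\in\Pic X_{\overline k}\otimes\RR$, such that:
\begin{enumerate}
\item for any fixed $f\in H^0(X_{\overline k},G)$, the number $f(\hat x)$ has bounded denominator and $\|f(\hat x)\|\ll_f B^{\beta\cdot G}$;
\item for $G\in\{L,F_1,F_2\}$, the height $H_G(x)$ attached to $|G|$ satisfies $H_G(x)\asymp B^{\beta\cdot G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many universal torsors suffice to lift all of $X(k)$, by \cite[\S2.7]{CTS}. Fix one, and let $T$ be the N\'eron--Severi torus. For each place $v$, the map $\cT(k_v)\to X(k_v)$ is open and has compact image. So some compact set $\Omega_v\subset\cT(k_v)$ has the same image, and for almost all $v$ we may take the set of integral points. Thus every lift of $x$ lies in $T(\mathbf A_k)\cdot\prod_v\Omega_v$.

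The group of norm one ideles of $T$ is compact modulo $T(k)$ (see \cite{Ono}). We may therefore choose $\hat x=t\cdot y$, where $y$ lies in a fixed compact subset of $\cT(\mathbf A_k)$, and the idele $t$ is trivial at the finite places and sends the character $G$ to $B^{\beta\cdot G/d}$ at every infinite place. This gives (1). It also gives (2), since the three linear systems have no base points.
\end{proof}

Let $X^\circ\subset U$ be the open set on which $f(x)\neq f(\iota x)$ for each of the $126$ geometric conic fibrations $f$. Its complement in $U$ consists of finitely many points and curves of anticanonical degree at least $2$. These contribute $O(B)$ to $N(U,k,B)$, so we need only count points of $X^\circ(k)$.

If $F$ is a conic class and $m\in H^0(X_K,F)$, then $m\cdot\iota m$ is a quadratic form $Q_m$ in the sections of $L$. It depends quadratically on $m$.

\begin{lemma}\label{curve}
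Let $\hat x\in\cT(K)$ lie above $X^\circ$. For $G\in\{L,F,\iota F\}$, let $\phi_G:H^0(X_K,G)\to K[\tau]$ be a linear map which reduces to evaluation at $\hat x$ when $\tau=0$. Suppose that $\phi_L$ has degree at most $2$ in $\tau$, and that
\begin{equation}\label{split}
\phi_F(m)\,\phi_{\iota F}(\iota m)=Q_m(\phi_L)\qquad\text{for all }m.
\end{equation}
Then the map $\PP^1\to\PP^2$ given by $\phi_L$ has a unique lift $\psi:\PP^1\to X$ with $\psi(0)=\pi(\hat x)$, and each $\phi_G$ is proportional to evaluation at $\psi(\tau)$. If $\psi$ is not constant, then $\phi_L$ has degree exactly $2$ and $\psi$ is birational onto a curve of anticanonical degree $2$.
\end{lemma}

\begin{proof}
Let $y\in X^\circ$ have image $w\in\PP^2$. The binary form $m\mapsto Q_m(w)$ has two distinct roots, namely the fibres of $|F|$ through $y$ and through $\iota y$. So to lift $w$ is to choose a root. By \eqref{split}, the kernel of $\phi_F$ is such a root over $K(\tau)$, and $\phi_{\iota F}$ gives the other one. This constructs $\psi$, which is unique because $X^\circ\to\PP^2$ is \'etale. The last assertion holds because no curve of anticanonical degree $1$ meets $U$.
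\end{proof}

We shall repeatedly use the following observation. Suppose that a quadratic form $Q$ vanishes on a cone containing $\mathbf x$. On this cone the \emph{polar form} $\mathbf y\mapsto\nabla Q(\mathbf x)\cdot\mathbf y$ equals $-Q(\mathbf y-\mathbf x)$, so it vanishes to order at least $2$ at $\mathbf x$. If it also vanishes at a point $\mathbf z$ of the cone, then $Q(\mathbf x+\tau\mathbf z)=0$ identically.

\subsection{A threefold}
Fix one of the torsors $\cT$. Let $Y_1\subset\PP^6$ be the closure of its image under the sections of $L$, $F_1$ and $F_2$, and let $Y_1^\circ$ be the part above $X^\circ$. This is a threefold over $k$. Its function field is generated by the rational functions on $\cT$ whose degree lies in $\ZZ\chi$.

\begin{lemma}\label{three}
The pair $(Y_1,Y_1^\circ)$ has type $(\frac32,\frac32)$.
\end{lemma}

\begin{proof}
Let $x\in Y_1^\circ$, and let $z\in Y_1$ be a common zero of the polar forms at $x$ of the relations $m\cdot\iota m=Q_m$. Then $\mathbf x+\tau\mathbf z$ satisfies \eqref{split} with $F=F_1$. By Lemma \ref{curve} the map $\psi$ is constant, so that $\phi_G=(1+c_G\tau)\phi_G|_{\tau=0}$ for suitable constants $c_G$. Now \eqref{split} gives
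$$
(1+c_{F_1}\tau)(1+c_{F_2}\tau)=(1+c_L\tau)^2.
$$
Hence the $c_G$ are equal, and $z=x$.

Let $Z\subset Y_1$ have dimension $j\geq1$ and meet $Y_1^\circ$. Applying this at its generic point, we see from Lemma \ref{weights}(2) that $w_Z(C)\geq2$ for $C\neq Z$, and that $w_Z(Z)\geq2j/(j+1)$. Thus $\sigma(Z)\geq2j/(j+1)$, which suffices.
\end{proof}

\subsection{An eightfold}
Let $R_{D,c}$ be the sum of the spaces $H^0(X_K,G)$ with $L\cdot G=D$ and $\chi\cdot G=c$. The ring $\bigoplus_D R_{2D,0}$ is generated by $R_{2,0}$, which is spanned by the products $\zeta_s\zeta_{s'}$ and $\xi_a\xi_b'$. This ring is defined over $k$, and is the coordinate ring of a projective variety $Y$ with $V_D(Y)=R_{2D,0}$.

Since the ring is a ring of invariants for a diagonalisable group, every point of $Y(K)$ comes from a point of $\Spec R$. The image of $\cT$ is an open set $Y^{\mathrm{st}}\subset Y$, which is a torsor over $X$ under a torus with character lattice $D_6$. In particular $\dim Y=8$. Let $Y^\circ\subset Y^{\mathrm{st}}$ be the part above $X^\circ$.

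By Riemann--Roch we have $h^0(G)\geq G^2/2$ whenever $L\cdot G>0$. Since $D_6$ has covolume $2$, it follows that
$$
\dim V_D(Y)\geq\sum_{\substack{v\in D_6\\ |v|^2<2D^2}}\Big(D^2-\frac{|v|^2}2\Big)\sim\frac{\pi^3}6D^8.
$$
As $8!\,\pi^3/6>4.62^8>2\cdot10^5$, we obtain
\begin{equation}\label{volume}
\deg Y>2\cdot10^5,\qquad w_Y(Y)>4.1,\qquad \omega_8(\dim V_D(Y))>4.1D
\end{equation}
for large $D$.

We record how the sections $\zeta_s$ multiply. The sixteen products $\zeta_s\zeta_{-s}$ span $H^0(X_K,L)$. If $\alpha=a+b$ is a root of $D_6$, then $L+\alpha$ is a conic class. Its six singular fibres are given by
\begin{equation}\label{six}
\xi_a\xi_b',\qquad \xi_b\xi_a',\qquad\text{and the four products }\zeta_s\zeta_{s'}\text{ with }s+s'=\alpha.
\end{equation}
The section $\zeta_s$ occurs here precisely when $s$ has positive coordinate along both $a$ and $b$. Moreover, each root is a difference $s-s'$ for eight disjoint pairs. Two consequences will be needed. A point of $Y^\circ$ is determined by the ratios of its coordinates $\zeta_s$. It is also determined by its image in $X$, together with the ratios of any $28$ of these coordinates.

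Let $x\in Y^\circ(K)$, with lift $\hat x\in\cT(K)$. Let $l$, $l_+$ and $l_-$ run over the polar forms at $\hat x$ of the quadratic relations among the $\zeta_s$, among the $\xi_a$, and among the $\xi'_a$, respectively. The elements $l^2$ and $l_+l_-$ of $V_1(Y)$ vanish to order at least $4$ at $x$. Let $\cB_x\subset Y$ be the set of their common zeros.

\begin{lemma}\label{base}
We have $\cB_x\subset Y^{\mathrm{st}}$. For every $z\in Y(K)$, the set of $x\in Y^\circ$ such that $z\in\cB_x$ has dimension at most $1$.
\end{lemma}

\begin{proof}
Let $z\in\cB_x$ come from $\hat z\in\Spec R$. The polynomials
$$
\zeta_s(\tau)=\zeta_s(\hat x)+\tau\zeta_s(\hat z)=\zeta_s(\hat x)(1+c_s\tau)
$$
satisfy all the quadratic relations among the $\zeta_s$. Their products therefore define linear maps $\phi_L$ and $\phi_{L+\alpha}$, whose coefficients of $\tau^2$ are evaluation at $\hat z$. With $F=L+\alpha$, the identity \eqref{split} holds for the four sections $m=\zeta_s\zeta_{s'}$. It therefore holds for all $m$, both sides being quadratic in $m$. Lemma \ref{curve} now provides a map $\psi$, independent of $\alpha$. If $\psi$ is constant, we have the following two facts.
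\begin{itemize}
\item[(a)] The polynomial $(1+c_s\tau)(1+c_{-s}\tau)$ does not depend on $s$.
\item[(b)] For each root $\alpha$, the six sections \eqref{six} are either all zero or all non-zero at $\hat z$.
\end{itemize}

Suppose that $z\notin Y^{\mathrm{st}}$. Then $\phi_L$ has degree at most $1$, so $\psi$ is constant. We claim that some $\xi_a\xi_b'$ is non-zero at $\hat z$. This is clear if all the $c_s$ vanish. If they do not, then by (a) exactly sixteen of them are non-zero. Sixteen points of $\RR^6$ cannot be equidistant, so two of the corresponding $s$ differ in exactly four coordinates. Their sum is a root, and the claim follows from (b).

Since all the $l_+l_-$ vanish at $\hat z$, we may suppose by symmetry that all the $l_+$ do. The six products $\xi_a\xi_{-a}$, evaluated on $\hat x+\tau\hat z$, then satisfy the linear relations of the pencil $|F_1|$. One of them is non-constant in $\tau$, so at least five are. Fix $b$ with $\xi_b'(\hat z)\neq0$. We can then find $a_1,\dots,a_4$, orthogonal to each other and to $b$, with $\xi_{a_i}(\hat z)\neq0$. Applying (b) to $a_i+b$ gives $\xi'_{a_i}(\hat z)\neq0$. Choose $s$ positive along $a_1,a_2$ and negative along $a_3,a_4$. Applying (b) to $a_1+a_2$ and $a_3+a_4$ gives $\zeta_s(\hat z)\zeta_{-s}(\hat z)\neq0$. This contradicts $z\notin Y^{\mathrm{st}}$, and proves the first assertion.

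Now fix $z\in Y^{\mathrm{st}}$, and consider first those $x$ for which $\psi$ is constant. By (a), the $c_s$ are non-zero and take at most two values. As $\zeta_s(\hat x)=\zeta_s(\hat z)/c_s$, these $x$ lie on finitely many curves.

If $\psi$ is not constant, its image is a rational curve of anticanonical degree $2$, and $\psi(\infty)$ is $\pi(\hat z)$ or $\iota\pi(\hat z)$. Such a curve is a fibre of a conic fibration or the preimage of a tangent line to the branch quartic. Only finitely many of these pass through a given point. Thus there are finitely many possibilities for $\psi$, up to affine changes of $\tau$. For at least $28$ values of $s$ we have $\zeta_s(\hat z)\neq0$, and then $\zeta_s(\tau)=\zeta_s(\hat z)(\tau-\tau_s)$, where $\tau_s$ is one of the finitely many zeros of $\zeta_s\zeta_{-s}$ along $\psi$. So each $\psi$ arises from finitely many $x$. Rescaling $\tau$ does not alter these points, which leaves a single parameter.
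\end{proof}

A divisor of $Y$ may meet $\cB_x$ for every $x$, so divisors require a separate argument.

\begin{lemma}\label{divisor}
Let $C\subset Y_K$ be a prime divisor which meets $Y^{\mathrm{st}}$. Then $\deg C\geq\frac12\deg Y$ and $w_Y(C)\geq w_Y(Y)$.
\end{lemma}

\begin{proof}
Since $R$ is factorial, the preimage of $C$ in $\cT$ is cut out by a prime element $g\in R_{n,c}$, for some $n\geq1$ and $c\in\ZZ$. We have $V_D(C)=(R/g)_{2D,0}$. The element $g'=\iota g\in R_{n,-c}$ defines a divisor $C'$. As $\iota$ induces a linear automorphism of $Y$, the spaces $V_D(C)$ and $V_D(C')$ have the same dimension and the same value of $\ord$.

Filter all the spaces $R_{D,c}$ by order of vanishing at a lift of the generic point of $Y$. Multiplication by $g$ or $g'$ does not change orders. Hence $\dim$ and $\ord$ are additive in the exact sequence
$$
0\longrightarrow(R/g')_{2D-n,-c}\overset{g}{\longrightarrow}V_D(Y)/gg'V_{D-n}(Y)\longrightarrow V_D(C)\longrightarrow0.
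$$
For a suitable constant $D_1$, multiplication by fixed monomials not divisible by $g'$ gives injections
$$
V_{D-D_1}(C')\longrightarrow(R/g')_{2D-n,-c}\longrightarrow V_{D+D_1}(C')
$$
which do not decrease orders. It follows that
\begin{align*}
\dim V_D(Y)-\dim V_{D-n}(Y)&\sim2\dim V_D(C),\\
\ord V_D(Y)-\ord V_{D-n}(Y)&\leq(w_Y(C)+o(1))\,D\cdot2\dim V_D(C).
\end{align*}
The first line gives $n\deg Y=2\deg C$. Summing the second over $D,D-n,D-2n,\dots$, and using the first, gives $\mu(V_D(Y))\leq(w_Y(C)+o(1))D$.
\end{proof}

\begin{lemma}\label{eight}
The pair $(Y,Y^\circ)$ has type $(4,\frac{21}{11})$.
\end{lemma}

\begin{proof}
Let $Z\subset Y_K$ be integral of dimension $j\geq1$, with generic point $x\in Y^\circ$. Let $C\subset Z$ be integral of dimension $b$. By Lemma \ref{base}, the pairs $(z,y)\in C\times(Z\cap Y^\circ)$ with $z\in\cB_y$ form a set of dimension at most $b+1$. Hence
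\begin{equation}\label{dimension}
\dim(C\cap\cB_x)\leq b+1-j,
\end{equation}
the intersection being empty if the right hand side is negative.

The elements of $V_1(Y)$ of order at least $2$ at $x$ have no common zero other than $x$. Indeed, they include the forms defining $\cB_x$, and the squares of the linear forms in the $\zeta_s$ that vanish at $\hat x$.

We apply Lemma \ref{weights}(2) with general forms of order at least $4$, $2$ or $0$. By \eqref{dimension}, we may take the orders to be $(4,\dots,4)$ if $b\leq j-2$, to be $(4,\dots,4,2)$ if $b=j-1$, and to be $(4,\dots,4,2,0)$ if $b=j$. In these three cases we obtain
$$
w_Z(C)\geq4,\qquad w_Z(C)\geq\frac{4j-2}{j},\qquad w_Z(Z)\geq\frac{4j-2}{j+1}.
$$
For $1\leq j\leq6$ this gives $\sigma(Z)\geq(4j-2)/(j+1)\geq11j/21$.

If $j=7$, then $\deg Z>10^5$ by Lemma \ref{divisor} and \eqref{volume}. So $w_Z(Z)>4$ by Lemma \ref{weights}(1), and $\sigma(Z)\geq26/7>11/3$.

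Finally let $Z=Y$. A divisor which meets $Y^{\mathrm{st}}$ has $w_Y(C)\geq w_Y(Y)>4$, by Lemma \ref{divisor} and \eqref{volume}. Any other divisor misses $\cB_x$, and so has $w_Y(C)\geq4$. Thus $\sigma(Y)\geq4$.
\end{proof}

\subsection{Proof of Theorem \ref{ranktwo}}
We do not yet restrict the Picard rank. Let $x\in X^\circ(k)$ have height at most $B$, and let $\hat x$ and $\beta$ be as in Lemma \ref{lift}. We may fix the torsor $\cT$. Let $\gamma$ be the component of $\beta$ in $D_6\otimes\RR$.

The products spanning $V_1(Y)$ have classes $L+v$ with $|v|\leq\sqrt6$, and $B^{\beta\cdot L}\ll B$. Hence, if $|\gamma|\leq\gamma_0$, the image of $\hat x$ in $Y^\circ(k)$ has height $O(B^h)$, where $h=1+\sqrt6\,\gamma_0$. This image determines $x$.

Take a $k$-basis $f_1,\dots,f_M$ of $V_D(Y)$ for a large fixed $D$, and apply Theorem \ref{general} with $g_i=f_i/f_1$ and $h'=Dh$. By Lemma \ref{eight} and \eqref{volume}, the exponent is at most
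$$
\Big(\frac{21}{11}+\frac4{11}\cdot\frac1{4.1}\Big)h+\eps<1.9978\,h,
$$
for small $\eps$. So the number of points with $|\gamma|\leq\gamma_0$ is
\begin{equation}\label{central}
\ll_{\gamma_0}B^{1.9978(1+\sqrt6\,\gamma_0)}.
\end{equation}
If $\Pic X$ has rank $2$, then $\gamma=0$ for every $x$, since $\beta$ is Galois invariant. Taking $\gamma_0=0$ proves Theorem \ref{ranktwo}.

\subsection{Proof of Theorem \ref{main}}
Put $\delta=10^{-8}$ and $\gamma_0=4\cdot10^{-4}$. By \eqref{central}, the points with $|\gamma|\leq\gamma_0$ contribute $O(B^{1.9998})$.

It is shown in \cite[\S3.4]{BSJ} that, for $i=1,2$ and $1\leq A\ll B$, there are $O(B^\eps(A^2+B))$ points $x\in U(k)$ with $H_L(x)\leq B$ and $H_{F_i}(x)\leq A$. So the points with $\beta\cdot F_i\leq1-\delta$ for some $i$ contribute $O(B^{2-2\delta+\eps})$. Since $\beta\cdot L\leq1+o(1)$, the remaining points satisfy
$$
|\gamma|>\gamma_0,\qquad|\beta\cdot\chi|\leq\delta+o(1).
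$$
Their images in $Y_1^\circ(k)$ have height $O(B^{1+\delta+\eps})$.

Split these points into $O(1)$ classes, according to the direction of $\gamma$. For each class we may fix a Galois invariant $v\in D_6\otimes\QQ$ which lies within $\eps$ of $2\gamma_0\gamma/|\gamma|$. Put $\rho=(1-2\gamma_0^2)^{1/2}$. Then
$$
(L+v)^2=2\rho^2+O(\eps),\qquad\beta\cdot(L+v)\leq\rho^2+O(\eps).
$$
Let $D$ be a large fixed integer with $Dv\in D_6$, and consider the Galois invariant classes
$$
G_i=D(L+v)+i\chi,\qquad|i|\leq\rho D.
$$
They satisfy $\beta\cdot G_i\leq D(\rho^2+\delta+O(\eps))$. Let $f_1,\dots,f_M$ be the union of $k$-bases for their spaces of sections, viewed as functions on $\cT$. By Riemann--Roch,
$$
M\geq\sum_{|i|\leq\rho D}\frac{G_i^2}2\geq\Big(\frac43\rho^3-O(\eps)\Big)D^3,
$$
so that $\omega_3(M)\geq(\frac32\rho-O(\eps))D$.

The ratios $g_i=f_i/f_1$ have degrees in $\ZZ\chi$, and so they are linearly independent elements of $k(Y_1)$. By Lemma \ref{lift} we may take $h'=D(\rho^2+\delta+O(\eps))$ in Theorem \ref{general}. In view of Lemma \ref{three}, the number of points in the class is $O(B^{e+O(\eps)})$, where
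$$
e=\frac32(1+\delta)+\frac34\cdot\frac{\rho^2+\delta}{3\rho/2}\leq2-\frac{\gamma_0^2}2+3\delta=2-5\delta.
$$
Taking $\eps$ small enough completes the proof of Theorem \ref{main}.

\section{Slopes of linear systems}\label{s:slopes}

Here we prove Theorem \ref{geom}. We work with finite-dimensional $K$-vector spaces $V$ equipped with a filtration on $V\otimes K(Z)$, and use three properties of $\mu_{\min}$.
\begin{enumerate}
\item If $V\to V'$ is surjective and maps each $F^e$ into $F^e$, then $\mu_{\min}(V')\geq\mu_{\min}(V)$.
\item If $W\subset V$, then $\mu_{\min}(V)\geq\min\{\mu_{\min}(W),\mu_{\min}(V/W)\}$.
\item We have $\mu_{\min}(V\otimes V')\geq\mu_{\min}(V)+\mu_{\min}(V')$.
\end{enumerate}
The first two follow from the definitions. For the third, call $V$ semistable if $\mu_{\min}(V)=\mu(V)$. The tensor product theorem of Faltings and W\"ustholz \cite{FW}, in the form given in \cite[Thm.~1.2.1]{DOR}, states that a tensor product of semistable spaces is semistable when the filtrations are defined over a separable field extension. Applying it to the graded pieces of the Harder--Narasimhan filtrations gives (3).

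Let $S=\bigoplus_DV_D(Z)$ and choose $s'$ with $s<s'<\sigma(Z)$. It suffices to show that every homogeneous ideal $I\subset S$ satisfies
\begin{equation}\label{ideal}
\mu_{\min}((S/I)_D)\geq s'D-O_I(1).
\end{equation}
Suppose not, and let $I$ be a maximal counterexample. Then $(S/I)_D\neq0$ for all $D$.

If $I$ is not prime, choose homogeneous $a,b\notin I$ with $ab\in I$. The ideals $(I:a)$ and $I+aS$ are strictly larger than $I$, so they satisfy \eqref{ideal}. Multiplication by $a$ maps $S/(I:a)$ onto the kernel of $S/I\to S/(I+aS)$, and does not decrease orders. By (1) and (2), the ideal $I$ satisfies \eqref{ideal}, a contradiction.

So $A=S/I$ is the coordinate ring of an integral subvariety $C\subset Z$. Since $w_Z(C)>s'$, there is a $D_1\geq1$ with $\mu(A_{D_1})>s'D_1$. A non-zero subspace $W\subset A_{D_1}$ of maximal slope is semistable, and hence $\mu_{\min}(W)>s'D_1$.

Filter $A_D$ by the subspaces $W^iA_{D-iD_1}$, for $i\geq0$. The $i$th graded piece is the image of
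$$
W^{\otimes i}\otimes(A/WA)_{D-iD_1}
$$
under a map which does not decrease orders. By the maximality of $I$, the ring $A/WA$ satisfies \eqref{ideal}. So (1) and (3) show that this piece has
$$
\mu_{\min}\geq is'D_1+s'(D-iD_1)-O(1)=s'D-O(1),
$$
uniformly in $i$. By (2) we again obtain \eqref{ideal} for $I$. This contradiction proves Theorem \ref{geom}.

\section{Lattices of forms}\label{s:lattices}

It remains to prove Theorem \ref{step}. We shall attach a lattice of forms to each residue class, and show that its largest successive minimum is small.

\subsection{The lattices}
Choose a basis of $V=V_D(Z)$ from among the forms in the definition of the exponent, and use it to identify $V$ with $k^M$. For $x\in\cS$, every $f\in V$ then satisfies
\begin{equation}\label{values}
\|f(\mathbf x)\|\ll\|f\|\,B^{Dh},
\end{equation}
and $f(\mathbf x)\in\oo$ if $f\in\oo^M$. Let $E=O(1)$ be a positive integer which exceeds every order of vanishing in $V$ at the generic point. The number $\mu_{\min}(V)$ is rational, with bounded denominator, so that
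\begin{equation}\label{gap}
\mu_{\min}(V)\geq sD+c
\end{equation}
for some $c>0$ independent of $B$.

Fix an integer $J>5ME/c$ and put $\kappa=E\eta/J$. Let $\cP_0$ be a set of rational primes in $[Q,2Q]$, where $Q=B^{\eta/(dJ)}$. Its cardinality is a large constant, to be specified below. All these primes are unramified in $k$, since $B$ is large.

For $q\in\cP_0$ and $x\in\cS$, let $\Lambda_q(x)$ be the set of $f\in q^{-E}\oo^M$ such that $f(\mathbf y)\in\oo$ for every $y\in\cS$ that is congruent to $x$ modulo all $\pp\mid q$. For a subset $\cJ\subset\cP_0$ with $J$ elements, put
$$
\Lambda_\cJ(x)=\sum_{q\in\cJ}\Lambda_q(x),\qquad m_\cJ=\prod_{q\in\cJ}q.
$$
Then $m_\cJ^d\asymp B^\eta$ and $\oo^M\subset\Lambda_\cJ(x)\subset m_\cJ^{-E}\oo^M$. The lattice $\Lambda_\cJ(x)$ depends only on the reduction of $x$ modulo $m_\cJ$, and its elements take integral values at $\mathbf x$. Its successive minima $\lambda_i(\cJ)$ satisfy $B^{-E\eta}\ll\lambda_i(\cJ)\leq1$. If $\cJ'$ is obtained from $\cJ$ by replacing one prime $q$, then
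\begin{equation}\label{adjacent}
q^E\Lambda_\cJ(x)\subset\Lambda_{\cJ'}(x),\qquad\|q^E\|\ll B^\kappa.
\end{equation}

\subsection{Choosing the modulus}
Fix $x\in\cS$ and delete from $\cP_0$ the $O(1)$ primes that divide $n_x$. Colour each $J$-element subset $\cJ$ of the remaining primes by the vector
$$
\left(\left\lfloor\frac{\log\lambda_i(\cJ)}{\kappa\log B}\right\rfloor\right)_{1\leq i\leq M}.
$$
The number of colours is bounded independently of $\#\cP_0$. Let $P$ be a large constant. If $\#\cP_0$ is large enough, Ramsey's theorem provides a set $\cP$ of $P$ primes, all of whose $J$-element subsets have the same colour.

On passing to a positive proportion of $\cS$, we may assume that $\cP$ does not depend on $x$. (The lattices are still those defined using the original set.) Fix a $J$-element subset $\cJ_0\subset\cP$ and put $m=m_{\cJ_0}$. The reduction of $Z$ modulo any prime ideal has dimension $j$ and bounded degree. Hence the points of $Z(k)$ occupy $O(m^{dj})=O(B^{j\eta})$ classes modulo $m$. Let $\cS'$ be the most populous class. It has the required size and satisfies (1).

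All points of $\cS'$ give the same lattice $\Lambda_{\cJ_0}$. Write $\lambda_i=\lambda_i(\cJ_0)$. Let $p$ be the largest index with $\lambda_{p+1}>B^{4\kappa}\lambda_p$, or $p=0$ if there is none. Then
\begin{equation}\label{top}
\lambda_M\leq B^{4(M-1)\kappa}\lambda_{p+1}.
\end{equation}
For $x\in\cS'$ and $\cJ\subset\cP$, let $W_\cJ$ be the span of vectors attaining the first $p$ minima of $\Lambda_\cJ(x)$.

We claim that $W_\cJ$ does not depend on $\cJ$. This is trivial if $p=0$. Otherwise, let $\cJ$ and $\cJ'$ differ in one prime. By \eqref{adjacent}, the space $W_\cJ$ is spanned by vectors $f\in\Lambda_{\cJ'}(x)$ with $\|f\|\ll B^{2\kappa}\lambda_p$. On the other hand,
$$
\lambda_{p+1}(\cJ')\geq B^{-\kappa}\lambda_{p+1}>B^{3\kappa}\lambda_p.
$$
Thus $W_\cJ=W_{\cJ'}$. Any two subsets are joined by a chain of such changes, which proves the claim. The common value $W=W_{\cJ_0}$ is the same for all $x\in\cS'$, and it has a basis of height $B^{O(1)}$.

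\subsection{The last minimum}
For a non-singular point $x\in Z(k)$, let $F^e(x)\subset V$ be the space of forms vanishing to order at least $e$ at $x$. Call $x$ \emph{general} if it is non-singular and, for all $e\leq E$, the spaces $F^e(x)$ and $W\cap F^e(x)$ have the same dimensions as at the generic point. The other points lie in a controlled proper closed subset of $Z$, defined by minors of matrices of partial derivatives.

If $\cS'$ contains no general point, then a positive proportion of it lies on a controlled, geometrically integral, proper subvariety. This is the second alternative in (2).

Suppose instead that $x\in\cS'$ is general. We can then choose $v_1,\dots,v_{M-p}\in\oo^M$ whose images form a basis of $V/W$, such that
$$
v_i\in F^{e_i}(x),\qquad e_i\leq E,\qquad\sum_ie_i=\ord(V/W).
$$
In an affine chart containing $x$, each $v_i$ is the sum of a combination of the equations of $Z$ and a polynomial whose Taylor expansion at $x$ has no terms of degree less than $e_i$. By linear algebra, the $v_i$ and the coefficients in these identities may be taken to have height $B^{O(1)}$. The index of the span of the $v_i$ in $\oo^M/(\oo^M\cap W)$ is also at most $B^{O(1)}$. None of these exponents depends on $P$.

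If $P$ is large enough, there is therefore a $J$-element subset $\cJ\subset\cP$ consisting of primes which do not divide this index, and at which the coordinates of $x$, the equations of $Z$ and all these coefficients are integral. For $q\in\cJ$, the identities show that $q^{e_i}\mid v_i(\mathbf y)$ whenever $y$ is congruent to $x$ modulo all $\pp\mid q$. So $q^{-e_i}v_i\in\Lambda_q(x)$.

It follows that the image of $\Lambda_\cJ(x)$ in $V/W$ contains the image of $\oo^M$ with index at least $m_\cJ^{d\ord(V/W)}$. The image of $\oo^M$ has covolume $O(1)$, being generated by vectors of bounded length. Hence \eqref{mink} gives
$$
\lambda_{p+1}(\cJ)\cdots\lambda_M(\cJ)\ll B^{-\eta\ord(V/W)},
$$
and so $\lambda_{p+1}(\cJ)\ll B^{-\eta\mu_{\min}(V)}$.

The subsets $\cJ$ and $\cJ_0$ have the same colour. Using \eqref{top}, \eqref{gap} and our choice of $J$, we conclude that
$$
\lambda_M\ll B^{-\eta\mu_{\min}(V)+5M\kappa}\ll B^{-\eta sD}.
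$$
Thus $V$ has a basis of controlled forms $f\in\Lambda_{\cJ_0}$ with $\|f\|\ll B^{-\eta sD}$. These take integral values on $\cS'$, and by \eqref{values} they show that $\cS'$ has exponent $h-s\eta$ in degree $D$. This completes the proof of Theorem \ref{step}.

\end{document}
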